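\documentclass[12pt]{amsart}

\usepackage{fullpage}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage[colorlinks=true,linkcolor=blue, citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemm}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}

\newtheorem{defi}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{quest}[thm]{Question}

\newcommand{\Sh}{\mathrm{Sh}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\RR}{\mathfrak{R}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\bN}{\overline{N}}

\begin{document}

\title{Twisting of higher Deligne--Lusztig characters in good and bad characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that, in good characteristic, the twisting operator fixes every higher Deligne--Lusztig character of a reductive group over $\mathbb{F}_q[[\pi]]/\pi^r$. This removes the condition on unipotent parts from a theorem of Zhe Chen. The proof goes through a property of centralisers, which also shows that Lusztig induction commutes with twisting at every level when the centre is smooth. The hypothesis on the characteristic cannot be dropped: for every even $q$ we construct a higher Deligne--Lusztig character of a spin similitude group that is not fixed.
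\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{sec:intro}

Let $G$ be a connected algebraic group over $\mathbb{F}_q$, with Frobenius endomorphism $F$. Exchanging the two factors in $h^{-1}F(h)$ permutes the conjugacy classes of $G^F$, and so defines an operator $\Sh_G$ on class functions. This is the twisting operator, the degree one case of the descent that originates in Shintani's work \cite{Shi}. Which characters does it fix? For reductive $G$ the basic examples are the Deligne--Lusztig characters. Their invariance is due to Asai \cite{Asa} for classical groups with connected centre, to Digne--Michel \cite{DM85} in good characteristic, and to Eftekhari in any characteristic for large $q$ (see \cite[Section~8]{DM15}).

\vspace{2mm} Now let $\mathbb{G}$ be a connected reductive group over $\mathbb{F}_q[[\pi]]$, and take $G^F=\mathbb{G}(\mathbb{F}_q[[\pi]]/\pi^r)$. This group has the higher Deligne--Lusztig characters $\RR_{T,U,b}^{\theta}$, defined by Lusztig \cite{Lus} for $b=0$ and by Chen for general $b$. The main theorem of \cite{Che} states that $\Sh_G(\RR_{T,U,b}^{\theta})$ and $\RR_{T,U,b}^{\theta}$ agree at an element with Jordan decomposition $su$, provided that
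\begin{equation}\label{formula:chen}
u\in Z_{Z_G(s)^{\circ}}(u)^{\circ}.
\end{equation}
Condition \eqref{formula:chen} is verified there for $\mathrm{GL}_n$, for $\mathrm{SL}_2$ with $r=2$ and $q$ odd, and for some special elements of other groups. One would like to have the identity
\begin{equation}\label{formula:invariance}
\Sh_G(\RR_{T,U,b}^{\theta})=\RR_{T,U,b}^{\theta}
\end{equation}
on the whole group. In this paper we prove \eqref{formula:invariance} in good characteristic, and show that it is false in general.

\vspace{2mm} Related recent work compares Deligne--Lusztig characters with Frobenius traces of sheaves. For $r=1$ this is done for all $q$ by Gaitsgory--Rozenblyum--Varshavsky \cite{GRV}. For higher level it is done by Bezrukavnikov--Chan \cite{BC} for generic $\theta$, and by Yu \cite{Yu} for large $q$ and elliptic tori, under a restriction on the characteristic. We do not use these comparisons, and our positive result has no condition on $q$, $r$, $b$, $T$, $U$, $\theta$ or the centre.

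\vspace{2mm} In Section~\ref{sec:pre} we express the twisting operator through Lefschetz numbers. In Section~\ref{sec:local} we prove that \eqref{formula:chen} always holds if the characteristic is good and the centre of $\mathbb{G}$ is smooth; see Theorem~\ref{thm:centraliser}. Under these hypotheses this answers the question, raised in \cite[Section~4]{Che}, of when a unipotent element lies in the identity component of its centraliser. Neither hypothesis can be omitted.

\vspace{2mm} In Section~\ref{sec:DL} we prove \eqref{formula:invariance} in good characteristic, including the groups for which \eqref{formula:chen} fails; see Theorem~\ref{thm:main}. For smooth centre we also extend to all levels the theorem of Digne--Michel that Lusztig induction commutes with twisting; see Proposition~\ref{prop:induction}.

\vspace{2mm} In Section~\ref{sec:expl} we disprove \eqref{formula:invariance} over every finite field of characteristic $2$, already for Lusztig's characters ($b=0$); see Theorem~\ref{thm:counterexample}. For $q=2$ the group is $\mathrm{GSpin}_{40}(\mathbb{F}_2[[\pi]]/\pi^{45})$. We do not decide whether \eqref{formula:invariance} can fail for exceptional groups at the bad primes $3$ and $5$.

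\section{Preliminaries}\label{sec:pre}

Let $p$ be the characteristic of $\mathbb{F}_q$ and let $k=\overline{\mathbb{F}}_q$. We fix a prime $\ell\neq p$ and identify $\overline{\mathbb{Q}}_{\ell}$ with $\mathbb{C}$. In this section $G$ is any connected affine algebraic group over $k$ with a Frobenius endomorphism $F$. The semisimple and unipotent parts of $g\in G$ are written $g_s$ and $g_u$. For $a\in G$ we put $F_a(x):=aF(x)a^{-1}$; Lang's theorem applies to $F_a$ on every connected closed subgroup that it preserves.

\begin{defi}
Given $g\in G^F$, choose $z\in G$ with $z^{-1}F(z)=g$, and let $n_F(g)$ be the $G^F$-conjugacy class of $F(z)z^{-1}=zgz^{-1}$. For a class function $\varphi$ on $G^F$ we put $\Sh_G(\varphi):=\varphi\circ n_F$.
\end{defi}

The map $n_F$ permutes the conjugacy classes of $G^F$ and preserves their sizes (see \cite[I.7.2]{DM85}).

\vspace{2mm} For an automorphism $h$ of finite order of a quasi-projective variety $X$ over $k$, let $\LL(h,X)\in\mathbb{Z}$ be the trace of $h$ on $\sum_i(-1)^iH_c^i(X,\overline{\mathbb{Q}}_{\ell})$. We need the following standard facts (see \cite[Section~3]{DL}).
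\begin{itemize}
\item[(L1)] If $h=h'h''$, where $h'$ and $h''$ commute, $h'$ has order prime to $p$, and $h''$ has order a power of $p$, then $\LL(h,X)=\LL(h'',X^{h'})$.
\item[(L2)] If $h$ permutes the pieces of a finite partition of $X$ into locally closed subsets, then $\LL(h,X)$ is the sum of the Lefschetz numbers on the $h$-stable pieces.
\item[(L3)] If $\phi$ is a Frobenius endomorphism of $X$ commuting with $h$, then for $i\geq1$ we have $\#\{x\mid \phi^i(x)=hx\}=\sum_jc_j\alpha_j^i$, with finitely many $\alpha_j\in\mathbb{C}^{\times}$ and with $\sum_jc_j=\LL(h,X)$.
\end{itemize}
Note that a sequence of the form $\sum_jc_j\alpha_j^i$ ($i\geq1$) determines $\sum_jc_j$, and that this number does not change when the sequence is multiplied by $\alpha^i$ with $\alpha\neq 0$.

\vspace{2mm} Let $V\subseteq G$ be a closed subgroup, not necessarily $F$-stable, and let $M\subseteq G$ be an $F$-stable connected closed subgroup normalising $V$. For $a\in G$ and $a'\in M$ put
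$$X_{a,a'}:=\{x\in G\mid x^{-1}aF(x)\in a'V\},\qquad X_a:=X_{a,1}.$$
Let $G\times M$ act on $G$ by $(z,z')x=zxz'^{-1}$. Then $(z,z')$ induces an isomorphism
\begin{equation}\label{formula:transport}
X_{z^{-1}aF(z),\,z'^{-1}a'F(z')}\longrightarrow X_{a,a'}.
\end{equation}
In particular $G^{F_a}\times M^{F_{a'}}$ acts on $X_{a,a'}$.

\begin{lemm}\label{lemm:ss}
For $g\in G^F$ and $l\in M^F$ we have $\LL((g,l),X_{g_s,l_s})=\LL((g,l),X_{1})$.
\end{lemm}
\begin{proof}
If $x$ is fixed by $(g_s,l_s)$, then $x^{-1}g_sx=l_s$, so $x^{-1}g_sF(x)=l_sx^{-1}F(x)$. Hence $X_{g_s,l_s}$ and $X_1$ have the same $(g_s,l_s)$-fixed points in $G$. Now apply (L1).
\end{proof}

\section{Centralisers over local rings}\label{sec:local}

Let $\mathbb{G}$ be a connected reductive group scheme over $\mathbb{F}_q[[\pi]]$, and fix $r\geq1$. Since $\mathbb{G}$ is isomorphic to the base change of its special fibre (see \cite[XXIV, 1.21]{SGA3}), we regard it as a group over $\mathbb{F}_q$.

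\vspace{2mm} For a smooth affine group scheme $\mathbb{H}$ over $k[\pi]/\pi^r$, the corresponding plain letter $H$ denotes $\mathbb{H}(k[\pi]/\pi^r)$, viewed as an algebraic group over $k$. The kernel of reduction modulo $\pi^i$ is denoted by $H^i$; it is connected and unipotent for $i\geq1$. If $\mathbb{H}$ comes from $k$, then $H=H_1\ltimes H^1$ with $H_1=\mathbb{H}(k)$. A smooth surjection of group schemes induces a surjection of these algebraic groups. The group $G$ has a Frobenius endomorphism $F$ with $G^F=\mathbb{G}(\mathbb{F}_q[[\pi]]/\pi^r)$.

\vspace{2mm} We use the following result of Bardsley--Richardson \cite[9.3]{BR}. Let $\mathbb{H}$ be either $\mathrm{GL}_n$, or a simply connected simple group over $k$ that is not of type $A$ and for which $p$ is good. Then there is a conjugation-equivariant morphism $\lambda\colon\mathbb{H}\to\mathrm{Lie}(\mathbb{H})$ that sends $1$ to $0$, is \'etale at $1$, and maps the unipotent variety $\mathcal{U}$ isomorphically onto the nilpotent cone $\mathcal{N}$. (For simple $\mathbb{H}$ the centre is \'etale, so it is enough to have such a map for an isogenous group.)

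\vspace{2mm} The next lemma is the classical argument with a Springer isomorphism (see \cite{SS}, \cite{MS}), carried out at level $r$. Lifting $\lambda$ to topologically unipotent elements is a device from the theory of $p$-adic groups; see Kazhdan--Varshavsky \cite[1.8]{KV}.

\begin{lemm}\label{lemm:curve}
Let $\mathbb{H}$ be a product of groups as above, and let $u\in H$ be unipotent. There is a morphism $\kappa\colon\mathbb{A}^1\to H$ with $\kappa(0)=1$ and $\kappa(1)=u$, whose image is centralised by $Z_H(u)$.
\end{lemm}
\begin{proof}
Take for $\lambda$ the product of the maps attached to the factors. Its \'etale locus is open, stable under conjugation, and contains $1$. As $1$ lies in the closure of every unipotent class, $\lambda$ is \'etale along $\mathcal{U}$. By the lifting property of \'etale morphisms, $\lambda$ therefore induces an $H$-equivariant isomorphism of varieties
$$\lambda_r\colon\{h\in H\mid h\bmod\pi\in\mathcal{U}\}\longrightarrow\{Z\in\mathrm{Lie}(\mathbb{H})\otimes k[\pi]/\pi^r\mid Z\bmod\pi\in\mathcal{N}\}.$$
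The target is stable under scalars from $k$, so we can take $\kappa(t)=\lambda_r^{-1}(t\lambda_r(u))$.
\end{proof}

\begin{thm}\label{thm:centraliser}
Suppose that $p$ is good for $\mathbb{G}$ and that the centre of $\mathbb{G}$ is smooth. Then $g_u\in Z_G(g)^{\circ}$ for every $g\in G$.
\end{thm}
\begin{proof}
We work over $k$. Let $\mathbb{G}_{\mathrm{ad}}$ be the adjoint group of $\mathbb{G}$ and $\mathbb{G}_{\mathrm{sc}}$ its simply connected cover. Let $\mathbb{H}$ be obtained from $\mathbb{G}_{\mathrm{sc}}$ by replacing each factor $\mathrm{SL}_n$ with $\mathrm{GL}_n$. Both $\mathbb{G}$ and $\mathbb{H}$ have smooth centre, so both $G$ and $H$ surject onto $G_{\mathrm{ad}}$.

\vspace{2mm} The commutator of $\mathbb{G}_{\mathrm{sc}}$ descends to a morphism $\mathbb{G}_{\mathrm{ad}}\times\mathbb{G}_{\mathrm{ad}}\to\mathbb{G}_{\mathrm{sc}}$, through which the commutator morphisms of $\mathbb{G}$ and $\mathbb{H}$ factor. Since $\mathbb{G}_{\mathrm{sc}}\to\mathbb{H}$ is a closed immersion, two elements of $G$ commute whenever their images in $G_{\mathrm{ad}}$ lift to commuting elements of $H$.

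\vspace{2mm} Choose $h\in H$ with the same image in $G_{\mathrm{ad}}$ as $g$; then $h_u$ and $g_u$ also have the same image $\bar{u}$. Lemma~\ref{lemm:curve} gives a connected subset of $Z_H(h)$ containing $1$ and $h_u$. By the previous paragraph, its image in $G_{\mathrm{ad}}$ is contained in the image of $Z_G(g)$. So $\bar u$ lies in the image of $Z_G(g)^{\circ}$, that is,
$$g_u\in Z_G(g)^{\circ}\cdot C,\qquad C:=\ker(G\to G_{\mathrm{ad}}).$$
The centre of $\mathbb{G}$ is smooth and diagonalisable, so $C^1$ is connected and $C/C^{\circ}$ has order prime to $p$. Thus the class of $g_u$ in $Z_G(g)/Z_G(g)^{\circ}$ has order prime to $p$. Its order is also a power of $p$, so it is trivial.
\end{proof}

Since $Z_G(g)^{\circ}=Z_{Z_G(g_s)^{\circ}}(g_u)^{\circ}$, the conclusion is exactly \eqref{formula:chen}. If $g\in G^F$ is unipotent, we can now choose $z\in Z_G(g)^{\circ}$ in the definition of $n_F$, and we obtain:

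\begin{coro}
Under the hypotheses of Theorem~\ref{thm:centraliser}, $n_F$ fixes every unipotent class of $G^F$.
\end{coro}

\begin{remark}\label{remark:sharp}
Both hypotheses are needed. If $p$ is bad, a regular unipotent element of $G_1$ is not in the identity component of its centraliser in $G_1$ (see \cite[Section~4]{Spr}); reducing modulo $\pi$, the same holds in $G$. Next take $\mathbb{G}=\mathrm{SL}_2$, $p=2$ (a good prime), $r\geq2$, and the unipotent element $u=\left(\begin{smallmatrix}0&1\\1&\pi\end{smallmatrix}\right)$. Its centraliser consists of the matrices $a+bu$ with $a^2+ab\pi+b^2=1$. Modulo $\pi^2$ this equation says that the constant terms satisfy $a_0+b_0=1$ and $a_0b_0=0$. So $b_0$ is locally constant on $Z_G(u)$, and it separates $u$ from $1$.
\end{remark}

\section{Deligne--Lusztig characters}\label{sec:DL}

We follow the setting of \cite[Section~4]{Che}. Let $\mathbf{T}$ be an $F$-stable maximal torus of $\mathbb{G}$ over $k[\pi]/\pi^r$, and let $\mathbf{U}$ and $\mathbf{U}^-$ be the unipotent radicals of two opposite Borel subgroups containing it. Write $T,U,U^-$ for the associated subgroups of $G$. For $0\leq b\leq r$ we apply Section~\ref{sec:pre} with
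$$M=T\qquad\text{and}\qquad V=F\big(U^b(U^-)^{r-b}\big).$$

\begin{defi}
Let $\theta$ be a character of $T^F$. For $a\in G$ and $g\in G^{F_a}$ put
$$\RR_a(g):=\frac{1}{|T^F|}\sum_{t\in T^F}\theta(t)\,\LL((g,t),X_a).$$
The higher Deligne--Lusztig character $\RR_{T,U,b}^{\theta}$ is the class function $\RR_1$ on $G^F$.
\end{defi}

From \eqref{formula:transport} we get, for $z\in G$ and $g\in G^F$,
\begin{equation}\label{formula:Sh}
\RR_{z^{-1}aF(z)}(\,\cdot\,)=\RR_a(z\,\cdot\,z^{-1}),\qquad\text{hence}\qquad \Sh_G(\RR_1)(g)=\RR_g(g).
\end{equation}

\vspace{2mm} To deal with a non-smooth centre we use a regular embedding, as in \cite[1.21]{DL}. Let $\mathbb{T}_0\subseteq\mathbb{G}$ be a maximal torus over $\mathbb{F}_q$, and let $\widetilde{\mathbb{G}}$ be the quotient of $\mathbb{G}\times\mathbb{T}_0$ by the antidiagonally embedded scheme-theoretic centre of $\mathbb{G}$. Then $\widetilde{\mathbb{G}}$ is reductive with centre $\mathbb{T}_0$, it contains $\mathbb{G}$, and $\mathbb{D}:=\widetilde{\mathbb{G}}/\mathbb{G}$ is a torus. The maximal torus of $\widetilde{\mathbb{G}}$ containing $\mathbf{T}$ gives an $F$-stable commutative group $\widetilde{T}$ normalising $V$. The map $\widetilde{T}\to D$ is surjective with connected kernel $T$, so $\widetilde{T}^F\to D^F$ is surjective.

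\begin{thm}\label{thm:main}
If $p$ is good for $\mathbb{G}$, then
$$\Sh_G(\RR_{T,U,b}^{\theta})=\RR_{T,U,b}^{\theta}$$
for all $r$, $b$, $T$, $U$ and $\theta$. For arbitrary $p$, the two sides agree at every $g\in G^F$ with $g_u\in Z_{\widetilde{G}}(g)^{\circ}$.
\end{thm}
\begin{proof}
By Theorem~\ref{thm:centraliser} applied to $\widetilde{\mathbb{G}}$, the first assertion follows from the second. So suppose that $g_u\in Z_{\widetilde{G}}(g)^{\circ}$, and write $s=g_s$.

\vspace{2mm} The connected group $Z_{\widetilde{G}}(g)^{\circ}$ is stable under $F_s$, so it contains an element $z$ with $z^{-1}F_s(z)=g_u$, that is, with $z^{-1}sF(z)=g$. The image of $z$ in $D$ is $F$-fixed, because $s,g\in G$. Choose $\tilde{t}\in\widetilde{T}^F$ with the same image. The map $x\mapsto zx\tilde{t}^{-1}$ preserves $G$, and
$$(zx\tilde{t}^{-1})^{-1}sF(zx\tilde{t}^{-1})=\tilde{t}\,\big(x^{-1}gF(x)\big)\,\tilde{t}^{-1}.$$
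It is therefore an isomorphism $X_g\to X_s$, and it commutes with $(g,t)$ for every $t\in T^F$.

\vspace{2mm} Fix $t\in T^F$. By Lang's theorem for $T$ and \eqref{formula:transport}, a right translation by an element of $T$ gives an isomorphism $X_s\cong X_{s,t_s}$, which again commutes with $(g,t)$. Together with Lemma~\ref{lemm:ss} this gives
$$\LL((g,t),X_g)=\LL((g,t),X_s)=\LL((g,t),X_{s,t_s})=\LL((g,t),X_1).$$
Thus $\RR_g(g)=\RR_1(g)$, and we conclude by \eqref{formula:Sh}.
\end{proof}

Condition \eqref{formula:chen} implies $g_u\in Z_{\widetilde{G}}(g)^{\circ}$, so the second assertion contains the invariance theorem of \cite{Che}. By Remark~\ref{remark:sharp}, the first assertion also covers elements for which \eqref{formula:chen} is false.

\vspace{2mm} The argument extends to Levi subgroups. Let $M$ come from an $F$-stable Levi subgroup of a parabolic subgroup of $\mathbb{G}$ over $k[\pi]/\pi^r$, and let $V$ come from the unipotent radical of this parabolic subgroup. For a class function $\varphi$ on $M^F$ put
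$$R_{M,V}^G(\varphi)(g):=\frac{1}{|M^F|}\sum_{l\in M^F}\LL((g,l),X_1)\,\varphi(l).$$

\begin{prop}\label{prop:induction}
If $p$ is good for $\mathbb{G}$ and the centre of $\mathbb{G}$ is smooth, then $\Sh_G\circ R_{M,V}^G=R_{M,V}^G\circ\Sh_M$.
\end{prop}
\begin{proof}
The centre is smooth if and only if the character lattice modulo the root lattice has no $p$-torsion. This passes to Levi subgroups, and so does goodness of $p$. Hence Theorem~\ref{thm:centraliser} applies to both $G$ and $M$. Given $g\in G^F$ and $l\in M^F$, we find as above $z\in Z_G(g)$ and $z'\in Z_M(l)$ with $z^{-1}g_sF(z)=g$ and $z'^{-1}l_sF(z')=l$. By \eqref{formula:transport} and Lemma~\ref{lemm:ss},
$$\LL((n_F(g),n_F(l)),X_1)=\LL((g,l),X_{g,l})=\LL((g,l),X_{g_s,l_s})=\LL((g,l),X_1).$$
Multiply by $\varphi(n_F(l))$ and sum over $l$, using that $n_F$ preserves the sizes of classes.
\end{proof}

\section{$\mathrm{GSpin}_{2n}$ in characteristic two}\label{sec:expl}

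In this section $q=2^f$ with $f\geq1$, and we put $d=f+3$ and $n=(f+3)(f+4)$.

\begin{thm}\label{thm:counterexample}
Let $\mathbb{G}$ be the split group $\mathrm{GSpin}_{2n}$ and let $r\geq2n+5$ be odd. There are $T$, $U$ and $\theta$ such that $\Sh_G(\RR_{T,U,0}^{\theta})$ and $\RR_{T,U,0}^{\theta}$ differ at some unipotent element of $G^F$.
\end{thm}

The mechanism is that in characteristic $2$ a chain of quadratic equations can compute $x\mapsto x^q$, while commuting with $x\mapsto x+1$. The equation ``$F(x)=x^q$'' then holds identically, but has no solution once $F$ is composed with $x\mapsto x+1$. We first encode this in two varieties of flags $Y_1$ and $Y_{\gamma}$. They are closed subvarieties of the intersection of a Deligne--Lusztig variety with a Grothendieck--Springer fibre, a type of intersection considered in \cite{Che}. We then recover their Lefschetz numbers from a higher Deligne--Lusztig character and its twist.

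\vspace{2mm}\noindent{\bf Two varieties of flags.} Let $E=k^d$, with coordinates $v=(x_0,x_1,x_2,t_1,\dots,t_f)$ and the standard Frobenius $F$. Let $\gamma\in\mathrm{GL}(E)$ be the element of order $4$ given by
$$\gamma v=(x_0,\ x_1+x_0,\ x_2+x_1,\ t_1,\dots,t_f).$$
A direct check shows that $\gamma$ preserves the bilinear forms
\begin{align*}
\beta_0(v,v')&=x_1x_0'+x_0x_1'+(t_1+\dots+t_f)x_0',\\
\beta_1(v,v')&=x_0x_2'+x_2x_0'+x_1x_1'+x_0x_1'+t_1x_0',\\
\beta_i(v,v')&=t_{i-1}t_{i-1}'+t_ix_0'\qquad(2\leq i\leq f).
\end{align*}
Consider the $n$-dimensional space
$$S=D_0\oplus D_1\oplus D_2\oplus E_1\oplus\dots\oplus E_f\oplus E^*,$$
where the $D_j$ ($j\in\mathbb{Z}/3$) and the $E_i$ are copies of $E$. Let $\gamma$ act diagonally. Let $F$ act in the standard way on each $E_i$ and on $E^*$, and let it send $v\in D_j$ to $Fv\in D_{j+1}$. Choose $\alpha\in\mathbb{F}_{q^3}\setminus\mathbb{F}_q$. Let $\Lambda\in\mathrm{End}(S)$ act on $D_j$ by $\alpha^{q^j}$, and on $E_1,\dots,E_f,E^*$ by pairwise distinct elements of $\mathbb{F}_q$; this is possible as $f+1\leq q$.

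\vspace{2mm} Let $\beta$ be the alternating form on $S$ that vanishes on each summand and on each $E_i\times E_{i'}$, and is given by
$$\beta_0\ \text{on}\ D_j\times D_{j+1},\qquad\beta_i\ \text{on}\ D_j\times E_i,\qquad\text{evaluation on}\ D_j\times E^*\ \text{and}\ E_i\times E^*.$$
Then $\gamma$, $\Lambda$ and $\beta$ are defined over $\mathbb{F}_q$, and $\gamma$ preserves $\Lambda$ and $\beta$.

\vspace{2mm} By Lang's theorem there are vectors $u\in D_0$, $b_i\in E_i$ and $\eta\in E^*$ whose $F$-orbits have sizes $3d$, $d$ and $d$ respectively, and together form a basis of $S$. Enumerate this basis as $e_1,\dots,e_n$, beginning with
$$u,\ b_1,\dots,b_f,\ \eta,F\eta,\dots,F^{d-2}\eta,\ Fu,$$
and continuing so that each orbit is listed by increasing powers of $F$. Write $Fe_i=e_{w(i)}$ and $\Lambda e_i=\lambda_ie_i$, and let $\FF_0$ be the complete flag defined by this ordered basis.

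\begin{defi}
For $a\in\{1,\gamma\}$, let $Y_a$ be the variety of complete flags $\FF=(S_i)$ in $S$ such that
\begin{itemize}
\item[(a)] $(\Lambda-\lambda_i)S_i\subseteq S_{i-1}$ for all $i$;
\item[(b)] $\beta(S_1,S_{f+d+1})=0$ and $\beta(S_{f+1},S_{f+d})=0$;
\item[(c)] $(\FF,aF\FF)$ has the same relative position as $(\FF_0,F\FF_0)$.
\end{itemize}
\end{defi}

\begin{lemm}\label{lemm:flags}
We have $Y_{\gamma}=\emptyset$ and $\LL(\gamma,Y_1)=1$.
\end{lemm}
\begin{proof}
Put $\sigma=aF$. The summands of $S$ are the eigenspaces of $\Lambda$. So a flag satisfying (a) amounts to a complete flag in each summand, and (c) can be checked summand by summand. By the description of Coxeter varieties in \cite[2.2]{DL}, condition (c) means the following.
\begin{itemize}
\item The flag in $D_0$ is defined by a basis $v,\sigma^3v,\sigma^6v,\dots$, where $v\in E$ lies in no $\sigma^3$-stable hyperplane. The flags in $D_1$ and $D_2$ are its images under $\sigma$ and $\sigma^2$.
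\item The flag in $E_i$ is defined by a basis $v_i,\sigma v_i,\sigma^2v_i,\dots$, where $v_i\in E$ lies in no $\sigma$-stable hyperplane.
\item The flag in $E^*$ is of the same kind. Equivalently, it is dual to the flag defined by a basis $v_0,\sigma^{-1}v_0,\sigma^{-2}v_0,\dots$ of $E$, where $v_0$ lies in no $\sigma$-stable hyperplane.
\end{itemize}
Thus $S_1=\langle v\rangle$ and $S_{f+1}=S_1\oplus\langle v_1\rangle\oplus\dots\oplus\langle v_f\rangle$. The space $S_{f+d}$ is the sum of $S_{f+1}$ and the hyperplane $v_0^{\perp}\subseteq E^*$, and $S_{f+d+1}$ is obtained by adding $\sigma v\in D_1$. Condition (b) therefore says that $v,v_0,v_1,\dots,v_f$ all span the same line of $E$, and that
$$\beta_i(v,v)=0\quad(1\leq i\leq f),\qquad\beta_0(v,\sigma v)=0.$$
The hyperplane $x_0=0$ is $\sigma$-stable, so we may normalise $v$ by $x_0=1$. The first $f$ equations read $t_1=x_1^2+x_1$ and $t_i=t_{i-1}^2$. They imply $t_1+\dots+t_f=x_1^q+x_1$. Hence $\beta_0(v,Fv)=0$ and $\beta_0(v,\gamma Fv)=1$, and so $Y_{\gamma}$ is empty.

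\vspace{2mm} For $a=1$, the solutions $v$ form a plane $\mathbb{A}^2$ with coordinates $(x_1,x_2)$. Partition it into pieces $Z_{E'}$ according to the smallest $F^3$-stable subspace $E'\subseteq E$ containing $v$. The map $\FF\mapsto S_1$ is a $\gamma$-equivariant bijective morphism $Y_1\to Z_E$, so $\LL(\gamma,Y_1)=\LL(\gamma,Z_E)$ by (L3).

\vspace{2mm} Let $E'\neq E$ be $\gamma$-stable, with $Z_{E'}\neq\emptyset$. Then $E'$ contains $(\gamma-1)v$ and $(\gamma-1)^2v$ for some $v$ with $x_0=1$, and these span the coordinate plane of $x_1,x_2$. So $E'$ lies in a hyperplane $c_0x_0+\sum_ic_it_i=0$. On $Z_{E'}$ this is a non-zero polynomial equation in $t_1$, so $x_1$ takes only finitely many values there. As $\gamma$ sends $x_1$ to $x_1+1$, (L2) gives $\LL(\gamma,Z_{E'})=0$. Using (L2) once more, $\LL(\gamma,Z_E)=\LL(\gamma,\mathbb{A}^2)=1$.
\end{proof}

Let $I$ be the set of pairs of indices occurring in (b):
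$$I=\big\{\{1,j\}\mid1<j\leq f+d+1\big\}\cup\big\{\{i,j\}\mid i\leq f+1,\ i<j\leq f+d\big\}.$$
Every pair in $I$ contains an index $\leq f+1$. No pair in $w(I)$ does, since the last vectors in the orbits of $u,b_1,\dots,b_f$ have indices $>f+d+1$. Hence
\begin{equation}\label{formula:disjoint}
w(I)\cap I=\emptyset.
\end{equation}
Moreover there are real numbers $\mu_1<\dots<\mu_n$, with all $\mu_i+\mu_j\neq0$, such that $I$ is the set of pairs with $\mu_i+\mu_j<0$. Indeed, take a small perturbation of the sequence consisting of $-4$, then $f$ times $-2$, then $d-1$ times $1$, then $3$, and then $5$ in all remaining places.

\vspace{2mm}\noindent{\bf The group and the character.} Let $W=S\oplus S^*$ be the hyperbolic quadratic space, with polar form $(\ ,\ )$. We realise $\mathbb{G}$ as the even Clifford group of $W$ (see \cite[\S23]{KMRT}). It acts on $W$ by conjugation in the Clifford algebra, written $v\mapsto{}^xv$, and its Lie algebra $\mathfrak{g}$ is spanned by the products $vv'$ with $v,v'\in W$. Let $\omega$ be a generator of the spin module that is killed by $S^*$.

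\vspace{2mm} Let $\mathbb{P}=\mathbb{M}\mathbb{N}$ be the stabiliser of $S^*$, where the Levi subgroup $\mathbb{M}$ also stabilises $S$, and let $\overline{\mathbb{N}}$ be the opposite unipotent radical. Then $\mathbb{P}$ is also the stabiliser of the line through $\omega$, on which it acts by a character $\nu$. The action on $S$ together with $\nu$ identifies $\mathbb{M}$ with $\mathrm{GL}(S)\times\mathbb{G}_m$, and we view $\gamma$ as $(\gamma,1)\in M_1^F$. The groups $\mathbb{N}$ and $\overline{\mathbb{N}}$ are commutative, with root subgroups $\{1+se_i^*e_j^*\}$ and $\{1+se_ie_j\}$ respectively ($i\neq j$). With $\mathfrak{p}=\mathrm{Lie}(\mathbb{P})$ we have $\mathfrak{g}/\mathfrak{p}\cong\bigwedge^2S$, and $\mathbb{N}$ acts trivially on this quotient.

\vspace{2mm} Let $T\subseteq M$ come from the maximal torus that is diagonal in the basis $(e_i)$; it is $F$-stable. Let $U_M\subseteq M$ be the upper unitriangular subgroup, and put $B_0=TU_MN$. For a set $J$ of pairs, let $N_J\subseteq N$ and $\bN_J\subseteq\bN$ be the products of the corresponding root subgroups, so that $F(N_J)=N_{w(J)}$. Put
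$$V=U_M\,\bN_I\,N_{I^c},$$
where $I^c$ is the complement of $I$. The roots occurring in $V$ are exactly those that are negative on $(\mu_1,\dots,\mu_n)$. So $V=FU$, where $U$ comes from the unipotent radical of a Borel subgroup containing the torus. Note that $TU_M$ normalises $\bN_I=V\cap\bN$.

\vspace{2mm} Put $c=r-1$, an even number, and write $[\ ]_i$ for the coefficient of $\pi^i$. The logarithmic derivative gives a homomorphism
$$\delta\colon(k[\pi]/\pi^r)^{\times}\to k,\qquad\delta(z)=\Big[\frac{\pi}{z}\frac{dz}{d\pi}\Big]_{c-1}.$$
Since $c-1$ is odd, $\delta(1+y)=[y]_{c-1}$ whenever $\pi^{c/2}$ divides $y$. Define a homomorphism $\vartheta\colon B_0\to k$ by
$$\vartheta(h)=\delta(\nu(h))+\sum_i\lambda_i\,[h_{ii}]_1/[h_{ii}]_0,$$
where the $h_{ii}$ are the diagonal entries of the image of $h$ in $\mathrm{GL}(S)$. As $\lambda_{w(i)}=\lambda_i^q$, we have $\vartheta(Ft)=\vartheta(t)^q$ for $t\in T$. Fix a non-trivial character $\psi\colon\mathbb{F}_q\to\{\pm1\}$, and put $\psi_m=\psi\circ\mathrm{Tr}_{\mathbb{F}_{q^m}/\mathbb{F}_q}$. The character in Theorem~\ref{thm:counterexample} is
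$$\theta=\psi\circ\vartheta|_{T^F}.$$

\vspace{2mm} Finally consider the connected unipotent group $A=G^cM^1N=\bN^cM^1N$. Define $\xi$ on $G^c\cong\mathfrak{g}$ as the composite $\mathfrak{g}\to\bigwedge^2S\xrightarrow{\beta}k$, and on $M^1N$ by
$$\xi(hh')=\delta(\nu(h))+\mathrm{Tr}(\Lambda[h]_1\mid S)\qquad(h\in M^1,\ h'\in N).$$
These two homomorphisms vanish on $G^c\cap M^1N=P^c$, and the first is invariant under $M^1N$. So they define a homomorphism $\xi\colon A\to k$. It is invariant under conjugation by $\gamma$, and $\xi(Fy)=\xi(y)^q$.

\vspace{2mm} Put $K=M^2N$ and $K_0=K\cap B_0$. Note that $\xi=\delta\nu$ on $K$ and $\vartheta=\delta\nu$ on $K_0$. The next lemma is an intertwining computation of the kind familiar from the theory of types (compare \cite{Roc}).

\begin{lemm}\label{lemm:intertwining}
Let $3d$ divide $m$, and let $x\in G^{F^m}$. Suppose that $\psi_m(\delta\nu(h))=\psi_m(\delta\nu(x^{-1}hx))$ for all $F^m$-fixed $h\in K\cap xK_0x^{-1}$. Then $x\in\bN^cP$.
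\end{lemm}
\begin{proof}
We first show that $x\in\bN^2P$. Put $j=n+2$ and $\mathfrak{o}=\mathbb{F}_{q^m}[\pi]/\pi^j$. Since $r\geq2j$, the map $Z\mapsto1+\pi^{r-j}Z$ identifies $\mathfrak{g}(\mathfrak{o})$ with $(G^{r-j})^{F^m}$. On $\mathfrak{p}(\mathfrak{o})$ the character $\psi_m\circ\delta\nu$ becomes $Z\mapsto\psi_m([\pi\,d\nu(Z)]_{j-1})$. Let $\mathfrak{b}\subseteq\mathfrak{p}$ be the Borel subalgebra belonging to $B_0$. By hypothesis, this character of $\mathfrak{p}(\mathfrak{o})$ and the $x$-conjugate of its restriction to $\mathfrak{b}(\mathfrak{o})$ agree on their common domain. So they have a common extension to $\mathfrak{g}(\mathfrak{o})$. This extension is $Z\mapsto\psi_m([\Xi(Z)]_{j-1})$ for an $\mathfrak{o}$-linear form $\Xi$, and then
$$\Xi(Z)=\pi\,d\nu(Z)\quad(Z\in\mathfrak{p}(\mathfrak{o})),\qquad\Xi(xZx^{-1})=\pi\,d\nu(Z)\quad(Z\in\mathfrak{b}(\mathfrak{o})).$$

\vspace{2mm} Working over $\mathfrak{o}$, define $\Theta\in\mathrm{End}(W)$ by $(v,\Theta v')=\Xi(vv')$. If $v\in S^*$, then $vv'\in\mathfrak{p}$ and $vv'\omega=(v,v')\omega$. Hence $(\Theta-\pi)W\subseteq S^*$. If $v\in S^*$, or if $v=e_i$ with $i\leq i'$, then $ve_{i'}^*$ lies in $\mathfrak{b}$ and kills $\omega$. Hence $\Theta$ maps ${}^xe_{i'}^*$ into the span of the ${}^xe_i^*$ with $i>i'$. Thus $\Theta^n$ kills ${}^xS^*$, while it acts as $\pi^n$ on $W/S^*$. It follows that ${}^xS^*\equiv S^*$ modulo $\pi^2$, that is, $x\in\bN^2P$.

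\vspace{2mm} Write $x=yx'$ with $y\in\bN^2$ and $x'\in P$; both factors are $F^m$-fixed. Suppose that $y\in\bN^e\setminus\bN^{e+1}$ with $2\leq e<c$. Then ${}^ye_i^*=e_i^*+y_i$ with $y_i\in\pi^eS$, and $(e_i^*,y_{i'})$ has valuation exactly $e$ for some $i\neq i'$. For $s=s_0\pi^{c-1-e}$ with $s_0\in\mathbb{F}_{q^m}$, put
$$h=y(1+se_i^*e_{i'}^*)y^{-1}=1+s(e_i^*+y_i)(e_{i'}^*+y_{i'}).$$
As $e\geq2$ we have $sy_iy_{i'}=0$, so $h\omega=(1+s(e_i^*,y_{i'}))\omega$. Thus $h\in P$. Since $h\equiv1+se_i^*e_{i'}^*$ modulo $\pi^{c-1}$, we get $h\in K$, with $\delta\nu(h)=s_0[(e_i^*,y_{i'})]_e$. On the other hand $x^{-1}hx\in N\subseteq K_0$, where $\nu$ is trivial. For a suitable $s_0$ this contradicts the hypothesis. So $y\in\bN^c$.
\end{proof}

\vspace{2mm}\noindent{\bf Recovering the Lefschetz numbers.} We use the notation $X_a$ and $\RR_a$ of Section~\ref{sec:DL} for the above $T$, $V$ and $\theta$. For $a\in\{1,\gamma\}$ put
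$$\Phi(a):=\frac{1}{|A^{F_a}|}\sum_{y\in A^{F_a}}\psi(\xi(y))\,\RR_a(\gamma y).$$

\begin{prop}\label{prop:trace}
We have $\Phi(a)=\LL(\gamma,Y_a)$.
\end{prop}
\begin{proof}
Let $m$ be a multiple of $12d$ and put $\phi=F^m$. Then $\phi=F_a^m$, and $\phi$ fixes every $e_i$. Put
$$\mathcal{N}_m=\frac{1}{|A^{F_a}||T^F|}\sum_{y\in A^{F_a},\,t\in T^F}\psi(\xi(y))\,\theta(t)\,\#\{x\in X_a\mid\phi(x)=\gamma yxt^{-1}\}.$$
By (L3) it suffices to find an integer $d_0$, independent of $m$, such that
\begin{equation}\label{formula:count}
\mathcal{N}_m=q^{md_0}\,\#\{\FF\in Y_a\mid\phi\FF=\gamma\FF\}.
\end{equation}

\vspace{2mm} \emph{Step 1.} We write $\mathcal{N}_m$ as a trace; this is a form of the Shintani identity used in \cite{DM85}. Put $H=A\times T$, with Frobenius $F_H=(F_a,F)$ and homomorphism $\chi=\xi+\vartheta\colon H\to k$. Let
$$\Sigma=\{((y,t),x)\in H\times G\mid x^{-1}yaF(x)\in tV\}.$$
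By Lang's theorem, $(h,x)\mapsto(hF_H(h)^{-1},hx)$ maps $H\times X_a$ onto $\Sigma$. Its fibres are the orbits of $H^{F_H}$, where $h_0$ sends $(h,x)$ to $(hh_0^{-1},h_0x)$.

\vspace{2mm} Let $\Psi$ act on $H$ by $(y,t)\mapsto(\gamma^{-1}\phi(y)\gamma,\phi(t))$, and on $G$ by $x\mapsto\gamma^{-1}\phi(x)$. A pair $(h,x)$ lies over $\Sigma^{\Psi}$ if and only if $\Psi h=hh_0^{-1}$ and $\Psi x=h_0x$ for some (unique) $h_0\in H^{F_H}$. For given $h_0$ there are $|H^{\Psi}|$ such elements $h$, and each satisfies
$$\psi_m\big(\chi(hF_H(h)^{-1})\big)=\psi\big(\chi(h)-\chi(h)^{q^m}\big)=\psi(\chi(h_0)).$$
Therefore $\mathcal{N}_m=|H^{\Psi}|^{-1}\sum_{(h,x)\in\Sigma^{\Psi}}\psi_m(\chi(h))$.

\vspace{2mm} Let $\Gamma=\{x\in G\mid\phi(x)=\gamma x\}$. The group $A^{\Psi}$ acts on $\Gamma$ from the left, $G^{\phi}$ acts from the right, and $x\mapsto aF(x)$ is a permutation of $\Gamma$. Let $\ee_A$, $\ee_T$ and $\ee_{B_0}$ be the idempotents attached to the $\pm1$-valued characters $\psi_m\xi$ of $A^{\Psi}$ and $\psi_m\vartheta$ of $T^{\phi}$ and $B_0^{\phi}$. For any other $\phi$-stable subgroup $Q$ below, $\ee_Q$ denotes the average over $Q^{\phi}$. For $\mathbf{a}\in\mathbb{C}[G^{\phi}]$, let $\tau(\mathbf{a})$ be the trace of the operator $x\mapsto\ee_A\,aF(x)\,\mathbf{a}$ on $\mathbb{C}[\Gamma]$. The formula just obtained reads
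$$\mathcal{N}_m=|V^{\phi}|\,\tau(\mathbf{v}),\qquad\mathbf{v}:=\ee_V\ee_T=\ee_T\ee_V.$$

\vspace{2mm} \emph{Step 2.} Cyclicity of the trace gives $\tau(\mathbf{a}\mathbf{b})=\tau(F(\mathbf{b})\mathbf{a})$. By \eqref{formula:disjoint} we have $N_{w^{-1}(I)}\subseteq N_{I^c}\subseteq V$. As $N=N_IN_{I^c}$ is $F$-stable, it follows that
$$\tau(\mathbf{v})=\tau(\mathbf{v}\,\ee_{N_{w^{-1}(I)}})=\tau(\ee_{N_I}\mathbf{v})=\tau(\ee_N\mathbf{v})=\tau(\ee_N\mathbf{v}\,\ee_N).$$
Now $\mathbf{v}=\ee_T\ee_{U_M}\ee_{\bN_I}\ee_{N_{I^c}}$, and $\ee_T\ee_{U_M}$ commutes with $\ee_{\bN_I}$ and $\ee_N$. So $\ee_N\mathbf{v}\,\ee_N=\ee_{B_0}\ee_{\bN_I}\ee_{B_0}$. The map $x\mapsto aF(x)$ commutes with $\ee_A$. Hence $\tau(\mathbf{v})$ is the trace of
\begin{equation}\label{formula:operator}
\mathbf{x}\longmapsto aF(\mathbf{x})\,\ee_{B_0}\ee_{\bN_I}\ee_{B_0}\qquad\text{on}\quad\mathcal{H}:=\ee_A\mathbb{C}[\Gamma]\ee_{B_0}.
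\end{equation}

\vspace{2mm} \emph{Step 3.} We find a basis of $\mathcal{H}$. For $x\in\Gamma$, the vector $\ee_Ax\ee_{B_0}$ is non-zero if and only if $\psi_m\xi(h)=\psi_m\vartheta(x^{-1}hx)$ for all $h\in A^{\Psi}\cap xB_0^{\phi}x^{-1}$. Choose $l_0\in\Gamma\cap M_1$, by Lang's theorem. It normalises $K$ and $\bN^c$, and preserves $\nu$. Applying Lemma~\ref{lemm:intertwining} to $l_0^{-1}x\in G^{\phi}$, we see that
\begin{equation}\label{formula:support}
\ee_Ax\ee_{B_0}=0\qquad\text{unless}\qquad x\in\bN^cP=A\rtimes M_1.
\end{equation}
So $\mathcal{H}$ is spanned by the vectors $\ee_Al\ee_{B_0}$ with $l\in\Gamma\cap M_1$. Since $\vartheta$ vanishes on $B_0\cap M_1$, such a vector depends only on the flag $\FF=l\FF_0$; we denote it by $\langle\FF\rangle$. The flags that occur are those with $\phi\FF=\gamma\FF$, and different flags give different double cosets.

\vspace{2mm} We have $l^{-1}Al\cap B_0=T^1U_M^1N$. Comparing $\xi$ and $\vartheta$ on this group, $\langle\FF\rangle\neq0$ if and only if $\mathrm{Tr}(l^{-1}\Lambda l\,Z)=\sum_i\lambda_iZ_{ii}$ for all upper triangular matrices $Z$. This is condition (a). Thus the $\langle\FF\rangle$ with $\FF$ satisfying (a) form a basis of $\mathcal{H}$.

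\vspace{2mm} \emph{Step 4.} We compute \eqref{formula:operator} in this basis. Let $\FF=l\FF_0$ satisfy (a), and put $l'=aF(l)$. Then $\xi$ vanishes on $lU_M^1l^{-1}$, hence on its image $l'F(U_M^1)l'^{-1}$ under $F_a$. So
$$aF(\langle\FF\rangle)\,\ee_{B_0}=\ee_A\,l'\,\ee_{F(U_M)}\,\ee_{B_0}=\ee_A\,l'\,\ee_{F(U_M\cap M_1)}\,\ee_{B_0}=q^{-md_1}\sum_{\FF'}\langle\FF'\rangle.$$
Here $\FF'$ runs over the flags with $\phi\FF'=\gamma\FF'$ such that $(\FF',aF\FF)$ has the same relative position as $(\FF_0,F\FF_0)$, and $d_1$ is the dimension of this Schubert cell. Indeed $aF\FF=l'F\FF_0$, and the cell is $l'F(U_M\cap M_1)\FF_0$.

\vspace{2mm} Next, $\ee_Al\ee_N=\ee_Al$ and $\ee_T\ee_{U_M}$ commutes with $\ee_{\bN_I}$, so
$$\langle\FF\rangle\,\ee_{\bN_I}\ee_{B_0}=\frac{1}{|\bN_I^{\phi}|}\sum_{y\in\bN_I^{\phi}}\ee_A\,ly\,\ee_{B_0}.$$
By \eqref{formula:support} only the $y\in\bN^c$ contribute, and such a $y$ contributes $\psi_m(\xi(lyl^{-1}))\langle\FF\rangle$. The right-hand side is therefore $q^{-mc|I|}\langle\FF\rangle$ if $\beta(le_i,le_j)=0$ for all $\{i,j\}\in I$, and zero otherwise. The former condition is (b).

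\vspace{2mm} Hence the diagonal entry of \eqref{formula:operator} at $\langle\FF\rangle$ is $q^{-m(d_1+c|I|)}$ if $\FF$ satisfies (b) and (c), and zero otherwise. This proves \eqref{formula:count}, with $d_0=\dim V-d_1-c|I|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:counterexample}]
Extend $\xi$ to the coset $\gamma A$ by $\xi(\gamma y)=\xi(y)$; this function is invariant under conjugation by $A$. For $z\in A$ put
$$h_z=z^{-1}\gamma F(z),\qquad h_z'=zh_zz^{-1}=\gamma F(z)z^{-1}.$$
Then $h_z$ is $F$-fixed if and only if $h_z'$ is $F_{\gamma}$-fixed. Let $\Omega$ be the set of $z$ with this property. By Lang's theorem for $A$, the map $z\mapsto h_z$ sends $\Omega$ onto $\gamma A^F$ with fibres of size $|A^{F_{\gamma}}|$, and $z\mapsto h_z'$ sends $\Omega$ onto $\gamma A^{F_{\gamma}}$ with fibres of size $|A^F|$. For $z\in\Omega$, \eqref{formula:Sh} gives
$$\Sh_G(\RR_1)(h_z)=\RR_{h_z}(h_z)=\RR_{\gamma}(h_z').$$
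Multiplying by $\psi(\xi(h_z))=\psi(\xi(h_z'))$ and averaging over $\Omega$, we get
$$\frac{1}{|A^F|}\sum_{y\in A^F}\psi(\xi(y))\,\Sh_G(\RR_1)(\gamma y)=\Phi(\gamma).$$
The same average of $\RR_1$ is $\Phi(1)$. By Proposition~\ref{prop:trace} and Lemma~\ref{lemm:flags}, $\Phi(\gamma)=0$ and $\Phi(1)=1$. So $\Sh_G(\RR_1)$ and $\RR_1=\RR_{T,U,0}^{\theta}$ differ at some element of $\gamma A^F$, and all elements of this coset are unipotent.
\end{proof}

Thus the hypothesis on $p$ in Theorem~\ref{thm:main} can neither be removed nor be replaced by a lower bound on $q$ alone. Our examples have $p=2$ and a rank that grows with $q$, so they leave open the following.

\begin{quest}
Can \eqref{formula:invariance} fail for an exceptional group with $p=3$ or $p=5$? For a fixed root datum and a fixed $r$, does \eqref{formula:invariance} hold for all sufficiently large $q$?
\end{quest}

\end{document}
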